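\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\p}{\partial}

\title{\bf On the classification of inhomogeneous differential-difference chains by means of characteristic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite systems $u^j_{n+1,x}=u^j_{n,x}+f^j$ in which $f^j$ is a polynomial of any degree in the fields, with coefficients that are analytic functions of $u^j_{n+1}-u^j_n$ vanishing at zero. The functions $f^j$ may be different, and any two fields may be coupled. Assuming that every field enters some right-hand side, we find all systems whose characteristic algebra in the direction $x$ is finite-dimensional. They are quadratic and are labelled by words in the vertices of a Dynkin diagram. We also determine which of them are Darboux integrable. This completes the Habibullin--Khakimova classification of three-dimensional chains with $P(\lambda)=\lambda^2$ and extends it to $P(\lambda)=\lambda^d$ and to chains of any range and dimension. For nearest-neighbour chains one reduction with five fields decides integrability, and five is sharp.
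\end{abstract}

\noindent\textbf{Keywords:} three-dimensional chains, characteristic algebras, Darboux integrability, Cartan matrices, integrable reductions.

\section{Introduction}

Integrable equations with two independent variables are classified mainly by their symmetries \cite{MShY}. With three variables the symmetries become nonlocal, and other tests are used: hydrodynamic reductions \cite{FNR}, multidimensional consistency \cite{ABS}, and the existence of Darboux integrable finite-field reductions \cite{Hab13,HabKh21}. The last test is algebraic. A hyperbolic differential-difference system has a complete set of integrals in the direction $x$ or $n$ exactly when the corresponding characteristic algebra $L_x$ or $L_n$ is finite-dimensional \cite{HabKuz}.

Kuznetsova, Habibullin and Khakimova \cite{KHKh} applied this test to the chains
\begin{equation}\label{chain}
u^j_{n+1,x}=u^j_{n,x}+f(u^{j+1}_n,u^j_n,u^j_{n+1},u^{j-1}_{n+1}),\qquad
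\frac{\p f}{\p u^{j+1}_n}\ne0,\quad \frac{\p f}{\p u^{j-1}_{n+1}}\ne0 .
\end{equation}
They showed that $f$ must be annihilated by the operators $P(\p/\p u^k_n+\p/\p u^k_{n+1})$ for some polynomial $P$, and treated $P(\lambda)=\lambda^2+a\lambda$, $a\neq0$. Habibullin and Khakimova \cite{HKh} took up the case $P(\lambda)=\lambda^2$, where $f$ contains eight unknown functions of $\tau^j_n=u^j_{n+1}-u^j_n$. They assumed that these functions vanish at zero and that all reductions with zero boundary conditions are Darboux integrable. Their main result confines $f$ to three families with free constants, involving logarithms and powers of $\tau$. The first family was narrowed to two series, and the other two were left open. One of the candidates, which up to the sign of $u$ is
\begin{equation}\label{toda}
\tau^j_{n,x}=\tau^j_n\,(u^j_n+u^j_{n+1}-u^{j+1}_n-u^{j-1}_{n+1}),
\end{equation}
is known to be integrable \cite{HKhS}.

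We solve this problem in a much wider class. Consider a single system
\begin{equation}\label{sys0}
u^j_{n+1,x}=u^j_{n,x}+f^j(u^1_{n+1},\dots,u^j_{n+1},u^j_n,\dots,u^N_n),\qquad j=1,\dots,N,
\end{equation}
with unrelated functions $f^j$ and with $P(\lambda)=\lambda^d$ for an arbitrary $d$. We keep the assumption of \cite{HKh} that the coefficients vanish at $\tau=0$. Nothing is assumed about subsystems or about $L_n$.

The main result is Theorem~\ref{main}. It says that, if every field enters some right-hand side, then $\dim L_x<\infty$ if and only if the system reduces to
\begin{equation}\label{nf}
\tau^j_{n,x}=\tau^j_n\Big(\sum_{k<j}a_{jk}u^k_{n+1}+2u^j_n+\beta_j\tau^j_n+\sum_{k>j}a_{jk}u^k_n\Big),
\qquad a_{jk}=C_{\iota(j)\iota(k)} .
\end{equation}
Here $C$ is the Cartan matrix of a semisimple Lie algebra, $\iota$ maps $\{1,\dots,N\}$ onto the vertices of its Dynkin diagram, and $\beta_j=1$ unless $\iota(j)$ is an isolated vertex. In \S3 we show that \eqref{nf} is Darboux integrable exactly when $\iota$ is bijective and all $\beta_j=1$. In \S4 we deduce that \eqref{toda} is the only integrable chain among the candidates of \cite{HKh}, and that longer range, higher degree and higher dimension produce no new ones. Polynomials $P$ with nonzero roots are not considered.

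The case $N=1$ is contained in the results of Habibullin, Zheltukhina and Pekcan \cite{HZP1,HZP2}. For bijective $\iota$ and $\beta_j=1$, system \eqref{nf} arises by differentiating the exponential system of Habibullin, Zheltukhin and Yangubaeva \cite{HZY}. Smirnov \cite{Smirnov} proved that those exponential systems are Darboux integrable, and the converse for $2\times2$ exponential systems is in \cite{ZhB}. Thus the integrability of these particular systems is essentially known; the main new point is that the list \eqref{nf} is exhaustive. The link between the Riccati equations in \eqref{nf} and flag varieties is due to Mukhin and Varchenko \cite{MV}. As in \cite{HZP1,HKh}, we test sequences of commutators, but we first degenerate the characteristic algebra to an algebra of symbols, which can be restricted to any subset of the fields.

\section{The classification problem}

Put $u^{[j]}_n=(u^1_{n+1},\dots,u^{j-1}_{n+1},u^j_n,\dots,u^N_n)$ and write \eqref{sys0} as
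\begin{equation}\label{sys}
\tau^j_{n,x}=F^j(u_n^{[j]},\tau^j_n),\qquad F^j(v,\tau)=\sum_I A^j_I(\tau)\,v^I,\qquad v=(v_1,\dots,v_N).
\end{equation}
We say that a function $A$ \emph{vanishes at zero} if $A(s\tau)\to0$ as $s\to+0$. Our assumptions are the following.
\begin{itemize}
\item[(A)] The sums in \eqref{sys} are finite. The functions $A^j_I$ are holomorphic in a disc or sector $\Omega_j$ centred at $0$ and vanish at zero.
\item[(B)] Every variable $v_k$ enters at least one $F^j$.
\end{itemize}
The \emph{graph} of $F$ has an arrow $k\to j$ whenever $v_k$ enters $F^j$; loops are allowed. If $v_k$ enters no $F^j$, deleting the $k$-th equation leaves a closed system of the same kind, whose algebra $\g$ (defined below) is a quotient of the original one. Repeated deletion leads to a system satisfying (B), possibly empty, and never removes a vertex lying on a cycle.

\subsection{The characteristic algebra in the direction $x$}

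In the variables $u^k_0,\tau^j_n$ the Lie--Rinehart algebra $L_x$ is generated by
\[
X_k=\frac{\p}{\p u^k_0},\qquad Y=\sum_{n\in\mathbb Z}\sum_{j=1}^N F^j(u_n^{[j]},\tau^j_n)\frac{\p}{\p\tau^j_n}.
\]
Its dimension is its rank over the field of meromorphic functions. The shift $D_n$ satisfies $D_nX_kD_n^{-1}=X_k$ and $D_nYD_n^{-1}=Y-\sum_k f^kX_k$, so it preserves $L_x$ (see \cite{HKh}).

For $n\ge0$ put $p=nN+j$, $t_p=\tau^j_n$ and $j(p)=j$. Let $\rho_p\in\C^N$ have as $k$-th component the sum of the $t_q$ with $1\le q<p$ and $j(q)=k$. Then $u^{[j]}_n=u_0+\rho_p$. Denote by $\g$ the Lie algebra over $\C$ generated by
\[
S(c)=\sum_{p\ge1}F^{j(p)}(c+\rho_p,t_p)\frac{\p}{\p t_p},\qquad c\in\C^N .
\]

\begin{lemma}\label{const}
$\dim L_x=N+\dim_{\C}\g$, where both sides may be infinite.
\end{lemma}
\begin{proof}
Let $\hat\g$ be the complex Lie algebra generated by the coefficients of $Y$ as a polynomial in $u_0$. Then $L_x$ is spanned by the $X_k$ and $\hat\g$, and $\g$ is a quotient of $\hat\g$. Let $r_m$ be the rank of the components of $\hat\g$ along $\tau_0,\dots,\tau_{m-1}$. The rank of $L_x$ on functions of $u_a,\dots,u_{a+m}$ is $N+r_m$ for $a=0$, hence for all $a$ by shift invariance. Therefore $\dim L_x=N+\sup r_m\le N+\dim\g$.

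Let $r=\sup r_m<\infty$. Choose $Z_1,\dots,Z_r\in\hat\g$ independent over functions and expand any $Z\in\hat\g$ as $\sum\lambda_iZ_i$. For large $m$ the $\lambda_i$ are determined by the components along $\tau_0,\dots,\tau_{m-1}$, which depend only on these variables. Taking $a=-m$, we see likewise that the $\lambda_i$ depend only on $\tau_{-m},\dots,\tau_{-1}$. Hence they are constant, and $\dim\g\le r$.
\end{proof}

\subsection{Symbols of the characteristic vector fields}

Let $\mathcal O_k$ be the space of holomorphic functions on $\Omega_k$, and let $\mathcal V$ be the Lie algebra of fields $b=\sum_j b^j(\tau^j)\,\p/\p\tau^j$ with $b^j\in\mathcal O_j$. For \emph{letters} $a_i\in\mathcal O_{k_i}$ put
\begin{equation}\label{word}
\langle a_1,\dots,a_m;b\rangle=\sum_{\substack{1\le p_1<\dots<p_m<p\\ j(p_i)=k_i}}a_1(t_{p_1})\cdots a_m(t_{p_m})\,b^{j(p)}(t_p)\frac{\p}{\p t_p}.
\end{equation}
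For $m=0$ this field is identified with $b$. Fix numbers $W_1,\dots,W_N>W_0>0$. A nonconstant letter from $\mathcal O_k$ has degree $W_k$, a constant letter has degree $W_0$, and the degree of \eqref{word} is the sum of the degrees of its letters. Let $\mathcal W_s$ be the span of the fields \eqref{word} of degree at most $s$.

Put $\bar{\mathcal O}=\bigoplus_k\mathcal O_k/\C$, and let $\theta_k$ be the class of $\tau\in\mathcal O_k$. The space of symbols $\mathcal M=T(\bar{\mathcal O})\otimes\mathcal V$ is spanned by the elements $\omega\otimes b$, where $\omega=a_1|\cdots|a_m$ is a word of \emph{length} $m$. We write $a^{|m}$ for $a|\cdots|a$ and $*$ for the shuffle product. For $Z=\omega\otimes b$ and $Z'=\omega'\otimes b'$, $\omega'=a_1|\cdots|a_m$, define
\begin{equation}\label{br}
\begin{aligned}
{}[Z,Z']&=Z\triangleright Z'-Z'\triangleright Z+(\omega*\omega')\otimes[b,b'],\\
Z\triangleright Z'&=\sum_{i=1}^m\big(\omega*(a_1|\cdots|a_{i-1})\big)\,|\,b(a_i)\,|\,a_{i+1}|\cdots|a_m\otimes b'.
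\end{aligned}
\end{equation}
The \emph{symbol} map $\sigma_s\colon\mathcal W_s\to\mathcal M$ sends a field \eqref{word} of degree $s$ to $a_1|\cdots|a_m\otimes b$, with letters taken modulo constants. It sends fields of smaller degree to zero.

\begin{lemma}\label{symb}
The maps $\sigma_s$ are well defined, $[\mathcal W_s,\mathcal W_{s'}]\subset\mathcal W_{s+s'}$, and $\sigma_{s+s'}[Z,Z']=[\sigma_sZ,\sigma_{s'}Z']$. Thus $\mathcal M$ is a Lie algebra, and the symbols of elements of $\g$ generate a subalgebra of dimension at most $\dim\g$.
\end{lemma}
\begin{proof}
Let $p_1<\dots<p_m<p$ and $\sum_iW_{j(p_i)}=s$. Apply $\p_{t_{p_1}}\cdots\p_{t_{p_m}}$ to the $t_p$-component of a field \eqref{word} of degree at most $s$. The result can be nonzero only if the field has nonconstant letters with indices $j(p_1),\dots,j(p_m)$. These exhaust the degree, so there are no other letters, and the result is $a_1'(t_{p_1})\cdots a_m'(t_{p_m})b^{j(p)}(t_p)$. These derivatives therefore determine $\sigma_sZ$ from $Z$.

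A product of two iterated sums equals their shuffle product plus terms in which two indices coincide (cf.\ \cite{Hoffman}). In those terms two letters merge and the degree drops. Differentiating a letter does not raise its degree, and a constant letter is killed by it. The Leibniz rule now gives \eqref{br}. Finally, $\sigma_s$ vanishes on $\mathcal W_{s'}$ for $s'<s$, so the dimensions of the spaces $\sigma_s(\g\cap\mathcal W_s)$ add up to at most $\dim\g$.
\end{proof}

Three properties of $\mathcal M$ follow directly from \eqref{br}.
\begin{itemize}
\item[(P1)] $\mathcal M$ is graded by length. Hence the shortest components of the elements of a finite-dimensional subalgebra generate a finite-dimensional subalgebra.
\item[(P2)] Let $K\subset\{1,\dots,N\}$. The terms containing a letter or a component $b^k$ with index outside $K$ span an ideal. Discarding them is a homomorphism, called \emph{restriction to $K$}.
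\item[(P3)] For a linear form $\xi$ on $\bar{\mathcal O}$ put $\delta_\xi(a_1|\cdots|a_m\otimes b)=\xi(a_1)\,a_2|\cdots|a_m\otimes b$. Since $\delta_\xi$ is a derivation of the shuffle product, $\delta_\xi[Z,Z']=[\delta_\xi Z,Z']+[Z,\delta_\xi Z']$ whenever $Z$ and $Z'$ have positive length.
\end{itemize}

\subsection{Test sequences of commutators}

The first lemma is the usual $\mathfrak{sl}_2$ computation. Note that if $e$ has length one and $Z$ is homogeneous, then the nonzero elements among $\ad_e^mZ$ have different lengths. In a finite-dimensional algebra this sequence therefore terminates.

\begin{lemma}\label{sl2}
Let $e\in\mathcal M$ have length one, $z=\delta_\xi e$ and $[z,e]=\lambda e$. Let $Z\notin\C e$ be homogeneous and
\[
[z,Z]\equiv\delta_\xi[e,Z]\equiv\mu Z\pmod{\C e}.
\]
If $m$ is the least index with $Z_m:=\ad_e^mZ=0$, then $2\mu=(1-m)\lambda$.
\end{lemma}
\begin{proof}
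If $m=1$, then $\mu=0$. For $k\ge1$ we have $[z,Z_k]=(\mu+k\lambda)Z_k$, and (P3) gives $\delta_\xi Z_{k+1}=[z,Z_k]+[e,\delta_\xi Z_k]$. By induction $\delta_\xi Z_k=k\big(\mu+\frac{k-1}2\lambda\big)Z_{k-1}$ for $k\ge2$. Put $k=m$.
\end{proof}

By (P3), the equality $\delta_\xi[e,Z]=[z,Z]$ holds automatically if $Z$ has positive length and $\delta_\xi Z=0$. The next lemma is a form of the Shabat--Yamilov theorem on exponential systems \cite{ShYa}.

\begin{lemma}\label{cartan}
Let $a_1,\dots,a_r\in\bar{\mathcal O}$ be linearly independent, let $h_1,\dots,h_r\in\mathcal V$ be nonzero and commuting, and let $h_i(a_l)=C_{li}a_l$. Suppose that the elements $e_i=a_i\otimes h_i$ generate a finite-dimensional algebra $\mathfrak n$.
\begin{itemize}
\item[(a)] If $C_{ii}=0$, then $C_{li}=0$ for all $l$.
\item[(b)] If all $C_{ii}=2$, then $C$ is the Cartan matrix of a semisimple Lie algebra; in particular $\det C\neq0$. Moreover $\dim\mathfrak n\ge|\Phi^+|$, the number of positive roots.
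\end{itemize}
\end{lemma}
\begin{proof}
Take forms $\xi_i$ dual to the $a_i$. Lemma~\ref{sl2} with $e=e_i$, $Z=e_l$, $l\ne i$, gives $2C_{li}=(1-m)C_{ii}$, which proves (a). In case (b) the $C_{li}$, $l\neq i$, are nonpositive integers, and $C_{li}=0$ is equivalent to $[e_i,e_l]=0$, hence to $C_{il}=0$. So $C$ is a generalized Cartan matrix.

Consider the auxiliary algebra $\tilde{\mathfrak n}_-\oplus\mathfrak h\oplus\tilde{\mathfrak n}_+$ of \cite[\S1.2]{Kac}, in which $[\mathsf e_i,\mathsf f_i]=\mathsf h_i$, $[\mathsf h_i,\mathsf e_l]=C_{li}\mathsf e_l$, and $\tilde{\mathfrak n}_+$ is freely generated by the $\mathsf e_i$. Its quotient by the largest ideal meeting $\mathfrak h$ trivially is the Kac--Moody algebra, which is finite-dimensional exactly when $C$ is of finite type \cite[Theorem 1.2, Proposition 4.9]{Kac}. The assignment $\mathsf e_i\mapsto e_i$, $\mathsf h_i\mapsto h_i$ defines a homomorphism $\varphi$ of the subalgebra these elements generate. By (P3) and induction, $\varphi[y,\mathsf f_i]=\delta_{\xi_i}\varphi(y)$ for $y\in\tilde{\mathfrak n}_+$. The kernel of $\varphi$ in $\tilde{\mathfrak n}_+$ is graded by the root lattice and contains no $\mathsf e_i$. It is therefore stable under all $\ad\mathsf f_i$, and is an ideal meeting $\mathfrak h$ trivially. Hence $\mathfrak n$ maps onto the positive part of the Kac--Moody algebra.
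\end{proof}

\begin{lemma}\label{one}
Let $z\in\mathcal V$, and let $\mathcal U\subset\bar{\mathcal O}$ be a $z$-invariant subspace with $z\,\mathcal U\ne0$. If $\mathcal U\otimes z$ generates a finite-dimensional algebra, then $\dim\mathcal U=1$.
\end{lemma}
\begin{proof}
Otherwise $\mathcal U$ contains an invariant plane on which $z\ne0$. Suppose $z$ is diagonalizable on it. By Lemma~\ref{cartan}(a) both eigenvalues are nonzero. After normalization we get a matrix $C$ with proportional columns, contrary to Lemma~\ref{cartan}(b).

It remains to consider $z(a)=\lambda a$, $z(a')=\lambda a'+a$. If $\lambda\ne0$, Lemma~\ref{sl2} with $e=a\otimes z$, $Z=a'\otimes z$ gives $2=1-m$, which is impossible. If $\lambda=0$, then $[a^{|m}\otimes z,a'\otimes z]=a^{|m+1}\otimes z$ for all $m$, and the algebra is infinite-dimensional.
\end{proof}

Put $H_j=\tau^j\p/\p\tau^j$. In the next lemma the index $j$ is fixed and omitted.

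\begin{lemma}\label{euler}
Let $B\in\mathcal O$ vanish at zero, and let $\mathcal Y$ be the span of the functions $H^mB$, $m\geq0$.
\begin{itemize}
\item[(a)] If $\dim\mathcal Y<\infty$, then every function in $\mathcal Y$ vanishes at zero.
\item[(b)] If $B\p_\tau$, $H$ and $e=\theta\otimes H$ generate a finite-dimensional algebra, then $B=\gamma\tau$ with $\gamma\in\C$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A finite-dimensional $\mathcal Y$ is spanned by the dilations $B(s\tau)=e^{(\log s)H}B$, $0<s\le1$.

(b) Since $[H,B\p_\tau]=(HB-B)\p_\tau$, the algebra contains $\mathcal Y\p_\tau$, and (a) applies. If $\mathcal Y\not\subset\C\tau$, then $\mathcal Y$ contains either $\tau\log\tau$ or a power $\tau^\nu$ with $\nu\ne1$, $\operatorname{Re}\nu>0$. In the first case $[\tau\log\tau\,\p_\tau,e]=(\tau\log\tau)\otimes H-e$, which contradicts Lemma~\ref{one}.

In the second case put $Z=\tau^\nu\p_\tau$. Then $[H,Z]=(\nu-1)Z$ and
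\[
Z_1=[e,Z]=(\nu-1)\,\theta\otimes Z-\tau^\nu\otimes H .
\]
Let $\xi,\xi'$ be dual to the letters $\theta,\tau^\nu$. Lemma~\ref{sl2} gives $2\nu=3-m$, so $m=2$ and $Z_2=0$. But $\delta_{\xi'}Z_2=[e,\delta_{\xi'}Z_1]=[e,-H]=e\ne0$.
\end{proof}

\subsection{Determination of the terms containing the fields}

\begin{theorem}\label{lin}
Let \emph{(A)} and \emph{(B)} hold and $\dim L_x<\infty$. Then after a rescaling $u^j\mapsto\lambda_ju^j$
\begin{equation}\label{Flin}
F^j=\tau\sum_kC_{\iota(j)\iota(k)}v_k+B^j(\tau),
\end{equation}
where $C$ is the Cartan matrix of a semisimple Lie algebra of rank $r$ and $\iota\colon\{1,\dots,N\}\to\{1,\dots,r\}$ is surjective.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of degrees.} Put $A_I=\sum_jA^j_I(\tau^j)\,\p/\p\tau^j\in\mathcal V$. We need degrees for which no field disappears from the leading part. Let $y$ maximize $y_1\cdots y_N$ on the convex hull of the exponents $I$ with $A_I\ne0$. By (B) all $y_k>0$; put $W_k=1/y_k$. Differentiating $\sum\log y_k$ in the direction $I-y$ gives $W\cdot I\le N$ for each such $I$. Since $W\cdot y=N$, the point $y$ is a convex combination of exponents with $W\cdot I=N$. Hence every variable $v_k$ enters
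\[
G(v)=\sum_{W\cdot I=N}v^IA_I .
\]

The field $\p_c^IS(c)|_{c=0}\in\g$ lies in $\mathcal W_{N-W\cdot I}$. Its symbol is $(\p^IG)(\theta)$, where the $\theta_k$ are multiplied by shuffling. By Lemmas~\ref{const} and~\ref{symb} these symbols generate a finite-dimensional algebra $\mathfrak A$. It contains the span $\mathfrak t$ of the coefficients of $G$, and the elements $G(c+\theta)-G(c)$. By (P1) the algebra $\mathfrak B$ generated by $\mathfrak t$ and by
\[
E(c)=\sum_k\theta_k\otimes\p_kG(c),\qquad c\in\C^N,
\]
is finite-dimensional too.

In Steps 2--4 we use the graph of $G$ and fix $c$ such that the $j$-th component of $\p_kG(c)$ is nonzero for every arrow $k\to j$. We write $E=E(c)$. By (A), a nonzero component of an element of $\mathfrak t$ has a nonconstant coefficient, so it does not annihilate the corresponding $\theta_j$.

\emph{Step 2: loops.} Let $j\to j$, and restrict $\mathfrak B$ to $\{j\}$. The image contains a field $z\ne0$ and all elements $\ad_z^mE=z^m(\theta_j)\otimes z$. By Lemma~\ref{one}, $z(\theta_j)=\lambda\theta_j$ with $\lambda\ne0$. The coefficient of $z$ vanishes at zero, so $z=\lambda H_j$. By Lemma~\ref{euler}(b), the $j$-th component of every element of $\mathfrak t$ is a multiple of $H_j$.

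\emph{Step 3: a path leads from every vertex to a loop.} An arrow leaves every vertex, so the vertices reachable from a given one contain a cycle. Take a shortest such cycle $k_1\to\dots\to k_\ell\to k_1$ and suppose that $\ell\ge2$. There are no other arrows between its vertices. After restriction to the cycle, $\p_{k_i}G(c)$ becomes a nonzero field $b_{i+1}$ in the single variable $\tau^{k_{i+1}}$; indices are taken modulo $\ell$. These fields commute, $E=\sum_i\theta_{k_i}\otimes b_{i+1}$, and
\[
\ad_{b_i}^mE=b_i^m(\theta_{k_i})\otimes b_{i+1},\qquad m\ge1 .
\]
So the letters $b_i^m(\theta_{k_i})$, $m\ge1$, span a nonzero finite-dimensional space $\mathcal U_i$.

If $b_{i+1}(a')=\mu a'$ with $0\neq a'\in\mathcal U_{i+1}$, apply Lemma~\ref{sl2} to $e=a\otimes b_{i+1}$, $0\ne a\in\mathcal U_i$, and $Z=a'\otimes b_{i+2}$. Here $\lambda=0$, so $\mu=0$. Thus every $b_i$ is nilpotent on $\mathcal U_i$. Let $a_i=b_i^{m_i}(\theta_{k_i})$, $m_i\geq1$, be the last nonzero power. For any word $\omega$ in the letters $a_1,\dots,a_\ell$, formula \eqref{br} gives
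\[
\ad_{b_i}^{m_i-1}[\omega\otimes b_i,E]=\omega|a_i\otimes b_{i+1}.
\]
Starting from $b_1$ we obtain nonzero elements of every length, a contradiction. Hence $\ell=1$.

\emph{Step 4: every vertex has a loop.} By Step 3 it suffices to exclude an arrow $k\to j$ such that $j$ has a loop and $k$ has none. Restrict to $\{j,k\}$. By Step 2, $\p_kG(c)$ becomes $\gamma H_j$ with $\gamma\ne0$, and $\p_jG(c)$ becomes a field $h\ne0$ commuting with $H_j$. Then $E=\theta_j\otimes h+\gamma\,\theta_k\otimes H_j$ and $[H_j,E]=\theta_j\otimes h$. So the image contains $e=\theta_k\otimes H_j$ and $Z=\theta_j\otimes h$. For this pair $\lambda=0$ and $\mu=1$, contrary to Lemma~\ref{sl2}.

\emph{Step 5: the Cartan matrix.} Now $\mathfrak t$ consists of fields $\sum\gamma_jH_j$, and each $\gamma_j$ is a nonzero linear form on $\mathfrak t$. Let $\alpha_1,\dots,\alpha_r$ be the distinct forms among them, and define the \emph{type} $\iota(j)$ by $\gamma_j=\alpha_{\iota(j)}$. The component of $E(c)$ of $\mathfrak t$-weight $\alpha_i$ is $\sum_{\iota(k)=i}\theta_k\otimes\p_kG(c)$. As $c$ varies, these components span a nonzero space $\mathcal E_i\subset\mathfrak B$.

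Let $e\in\mathcal E_i$ and $z=\delta_\xi e\in\mathfrak t$. We claim that $\alpha_i(z)=0$ implies $z=0$. We may assume that $\xi(\theta_k)=0$ for $\iota(k)\neq i$. Lemma~\ref{sl2}, with $\lambda=0$ and $0\neq Z\in\mathcal E_l$, gives $\alpha_l(z)=0$ for all $l\ne i$. Hence $z=0$.

It follows that every nonzero element of $\mathcal E_i$ has the form $a\otimes h$ with $\alpha_i(h)=2$. Take two such elements $a\otimes h$ and $a'\otimes h'$. Their letters are proportional, since otherwise Lemma~\ref{cartan}(b) would apply to a matrix with all entries $2$. Then $a\otimes(h-h')\in\mathcal E_i$, and the claim gives $h=h'$. So $\mathcal E_i$ is spanned by one element
\[
e_i=a_i\otimes h_i,\qquad a_i=\sum_{\iota(k)=i}\kappa_k\theta_k,\qquad \alpha_i(h_i)=2,
\]
and all $\kappa_k\ne0$ because $\p_kG\not\equiv0$. By Lemma~\ref{cartan}, $C_{il}=\alpha_i(h_l)$ is the Cartan matrix of a semisimple Lie algebra. In particular the $h_i$ are linearly independent, and so are the $\alpha_i$.

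\emph{Step 6: linearity.} We have $\p_kG(v)=\kappa_km_i(v)h_i$ for $\iota(k)=i$, with scalar polynomials $m_i$, and $G(0)=0$. Hence
\[
G=\sum_iQ_i(U_i)h_i,\qquad U_i=\sum_{\iota(k)=i}\kappa_kv_k,
\]
where the $Q_i$ are nonconstant polynomials. Suppose that $d=\deg Q_i\ge2$. The component of $G(\theta)$ of weight $d\alpha_i$ shows that $a_i^{|d}\otimes h_i\in\mathfrak A$. The element $(\p_k^{d-1}G)(\theta)$, $\iota(k)=i$, shows that $e_i\in\mathfrak A$. By \eqref{br},
\[
[e_i,\;a_i^{|m}\otimes h_i]=\big(m(m+1)-2\big)\,a_i^{|m+1}\otimes h_i ,
\]
and the coefficient is nonzero for all $m\ge2$. This contradicts $\dim\mathfrak A<\infty$.

So $G$ is linear. It contains every $v_k$, whence all $W_k=N$. The inequality $W\cdot I\le N$ now shows that $F$ has degree one. After rescaling the fields, $G=\sum_kv_kh_{\iota(k)}$, which is \eqref{Flin}.
\end{proof}

\subsection{Refinement of the functions $B^j$}

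For the system \eqref{Flin} the algebra $\g$ is generated by
\[
h_i=\sum_jC_{\iota(j)i}H_j\qquad\text{and}\qquad S(0)=\sum_k\langle\tau^k;h_{\iota(k)}\rangle+\sum_jB^j\frac{\p}{\p\tau^j}.
\]
We take $W_1=\dots=W_N=1$. The symbol of $S(0)$ is $\sum_ie_i$, where now $e_i=a_i\otimes h_i$ and $a_i=\sum_{\iota(k)=i}\theta_k$.

\begin{lemma}\label{quad}
If $\dim\g<\infty$, then after a shift $u^j\mapsto u^j+\mu_j$ we have $B^j=\beta_j\tau^2$ with $\beta_j\in\C$.
\end{lemma}
\begin{proof}
Since $\det C\ne0$, the field $z=\sum_jH_j$ is a combination of the $h_i$. Therefore $\g$ contains
\[
b=[z,S(0)]-S(0)=\sum_jb^j\frac{\p}{\p\tau^j},\qquad b^j=(H_j-2)B^j .
\]
By Lemma~\ref{symb}, $b$, the $h_i$ and $\sum e_i$ generate a finite-dimensional algebra. It contains each $e_i$, because their weights are distinct. Restrict it to $\{j\}$. The functions $H_j^mb^j$ span a finite-dimensional space, hence so do the $H_j^mB^j$. By Lemma~\ref{euler}(a), $b^j$ vanishes at zero, and by Lemma~\ref{euler}(b), $b^j=-\gamma_j\tau$. Thus $B^j=\beta_j\tau^2+\gamma_j\tau$.

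Next, $[b,e_i]=b(a_i)\otimes h_i$. If $\gamma_j$ took two values on the indices of type $i$, the letters $a_i$ and $b(a_i)$ would be independent eigenvectors of $h_i$ with eigenvalue $2$, contrary to Lemma~\ref{one}. So $\gamma_j$ depends only on $\iota(j)$. Since $\det C\neq0$, a shift of the fields removes the terms $\gamma_j\tau$.
\end{proof}

\begin{lemma}\label{beta}
If $\dim\g<\infty$ and $\iota(j)$ is not an isolated vertex of the Dynkin diagram, then $\beta_j=1$.
\end{lemma}
\begin{proof}
The component of $S(0)$ of weight $\alpha_i$ is
\[
E_i=\sum_{\iota(k)=i}\Big(\langle\tau^k;h_i\rangle+\beta_k(\tau^k)^2\frac{\p}{\p\tau^k}\Big)\in\g .
\]
Let $i=\iota(j)$, let $l$ be a neighbour of $i$, and put $M=-C_{li}>0$, $E=E_i$, $\beta=\beta_j$. The fields $Z_m=\ad_E^mE_l$ have distinct weights, so $Z_m=0$ for large $m$.

Choose a variable $t_q$ of type $l$ with $q>2N$, and let $t_p$ be the first variable of type $i$ after it. Let $\rho$ be the sum of the variables of type $i$ preceding $t_q$. Then
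\[
E(t_p)=t_p(2\rho+\beta_{j(p)}t_p),\qquad [\p_{t_q},E]=-M\rho\,\p_{t_q}.
\]
The components $Z_m(t_{p'})$ with $p'<q$ do not depend on $t_q$. Hence $y_m=\p_{t_q}Z_m(t_p)$ satisfies
\[
y_{m+1}=(E-M\rho-2\rho-2\beta_{j(p)}t_p)\,y_m,\qquad y_0=C_{il}t_p .
\]
By induction $y_m=C_{il}t_p\,(E-M\rho)^m1+O(t_p^2)$. As $C_{il}\neq0$, we get $(E-M\rho)^m1=0$ for large $m$.

This is a polynomial identity. Set all variables of type $i$ to zero except $t=t_j$ and $t'=t_{N+j}$. The field $E$ is tangent to this subspace, and on functions of $t,t'$ we have $E=\beta t^2\p_t+t'(2t+\beta t')\p_{t'}$ and $\rho=t+t'$. At $t'=0$,
\[
(E-M\rho)^m1=t^m\prod_{k=0}^{m-1}(k\beta-M),
\]
so $\beta=M/d$ for a positive integer $d$. Put $X=1-\beta ts$ and $\Gamma=\int_0^sX^{-2/\beta}ds$. The flow of $E$ is $t(s)=t/X$, $t'(s)=t'X^{-2/\beta}/(1-\beta t'\Gamma)$, and therefore
\[
e^{s(E-M\rho)}1=\exp\Big(-M\int_0^s\big(t(s)+t'(s)\big)\,ds\Big)=X^d(1-\beta t'\Gamma)^d .
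\]
This must be a polynomial in $s$. The coefficient of $t'^{\,d}$ shows that $(X\Gamma)^d$ is a polynomial in $X$. For $\beta=2$ it is proportional to $(X\log X)^d$, which is impossible. For $\beta\neq2$ it is proportional to $(X^\kappa-X)^d$, where $\kappa=2-2/\beta<2$ and $\kappa\neq1$. The exponents $\kappa+d-1$ and $d\kappa$ occur in its expansion, so $\kappa$ is a nonnegative integer. Hence $\kappa=0$ and $\beta=1$.
\end{proof}

We can now state the result of the classification.

\begin{theorem}\label{main}
Let the system \eqref{sys} satisfy \emph{(A)} and \emph{(B)}. Its characteristic algebra $L_x$ is finite-dimensional if and only if a substitution $u^j\mapsto\lambda_ju^j+\mu_j$, $\lambda_j\neq0$, brings it to the form \eqref{nf}, where
\begin{itemize}
\item[1)] $C$ is the Cartan matrix of a semisimple Lie algebra of rank $r\le N$;
\item[2)] $\iota\colon\{1,\dots,N\}\to\{1,\dots,r\}$ is an arbitrary surjection;
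\item[3)] $\beta_j$ is arbitrary if $\iota(j)$ is an isolated vertex of the Dynkin diagram, and $\beta_j=1$ otherwise.
\end{itemize}
In this case $\dim L_x=N+r+|\Phi^+|$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{lin} and Lemmas~\ref{quad} and~\ref{beta}. For the converse we show that $\dim\g\le r+|\Phi^+|$.

The fields whose type is an isolated vertex $i$ form a separate subsystem. Its algebra is spanned by $h_i$ and $E_i$ for any values of the $\beta_j$. So we may assume that all $\beta_j=1$. Let $\mathsf e_i,\mathsf f_i,\mathsf h_i$ be Chevalley generators with $[\mathsf h_l,\mathsf e_i]=C_{il}\mathsf e_i$, and let $\mathfrak b$ be the Borel subalgebra containing the $\mathsf e_i$. Put $i_p=\iota(j(p))$. Since $\mathfrak b+\C\mathsf f_i$ is a subalgebra, for $g_0\in\exp\mathfrak b$ near the identity the relations
\[
\exp(t_p\mathsf f_{i_p})\,g_{p-1}=g_p\exp(\tilde t_p\mathsf f_{i_p}),\qquad g_p\in\exp\mathfrak b,
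\]
successively determine $g_p$ and $\tilde t_p$. They define a local right action of the Borel group on $(t_1,\dots,t_p)$, namely its action on a Bott--Samelson variety. Let $\varepsilon_j$ be the coordinate vectors of $\C^N$, and put $\mathsf z(c)=\sum_kc_k\mathsf h_{\iota(k)}-\sum_i\mathsf e_i\in\mathfrak b$. For $i=\iota(j)$,
\[
e^{t\ad\mathsf f_i}\,\mathsf z(c)=\mathsf z(c+t\varepsilon_j)+t\Big(\sum_ka_{jk}c_k+t\Big)\mathsf f_i .
\]
Thus $\mathsf z(c)$ acts by the vector field $S(c)$, and $\dim\g\le\dim\mathfrak b=r+|\Phi^+|$.

The symbols $h_i$, $e_i$ and Lemma~\ref{cartan}(b) give the opposite inequality. It remains to apply Lemma~\ref{const}.
\end{proof}

\section{Further analysis: integrals in the direction $n$}

An $n$-integral is an analytic function $J(x,u_n,u_{n,x},\dots)$ with $D_nJ=J$. The right-hand sides of \eqref{nf} are polynomials, and we understand this identity near $\tau=0$. A set of $N$ integrals is complete if, after they are differentiated to a common order, their Jacobian with respect to the highest derivatives is nonzero \cite{HabKuz}.

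\begin{theorem}\label{darboux}
A system satisfying \emph{(A)} and \emph{(B)} is Darboux integrable if and only if it reduces to \eqref{nf} with $\iota$ bijective and all $\beta_j=1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} we only have to decide when \eqref{nf} has a complete set of $n$-integrals. Regard the derivatives of $u_n$ at a point $x_0$ as a formal series $u(x)$. For a fixed $j$ put
\[
\alpha(u)=\sum_ka_{jk}u^k,\qquad g=\exp\int_{x_0}^x\alpha(u)\,dx,\qquad \Gamma=\int_{x_0}^xg\,dx .
\]
Solving the $j$-th equation with $\tau^j_n(x_0)=s$ gives the transformation
\[
T_{j,s}\colon u\mapsto u+\frac{sg}{1-\beta_js\Gamma}\,\varepsilon_j .
\]
The shift $D_n$ is the composition of $T_{1,s_1},\dots,T_{N,s_N}$, and $T_{j,0}$ is the identity. So $J$ is an $n$-integral if and only if it is invariant under every $T_{j,s}$.

For $w\in\C^N$ let $R_m(w)$ be the vector field $\dot u=g\Gamma^mw$, and let $R=R_0(\varepsilon_j)$. Then $R(g)=2g\Gamma$ and $R(\Gamma)=\Gamma^2$. Hence the flow of $R$ is given by the formula for $T_{j,s}$ with $\beta_j=1$, and
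\begin{equation}\label{RR}
[R,R_m(w)]=(m+2)R_{m+1}(w)-\frac{\alpha(w)}{m+1}R_{m+1}(\varepsilon_j).
\end{equation}
Differentiating in $s$ at $s=0$ shows that $RJ=0$ for every $n$-integral $J$.

If $\beta_j\ne1$, compare the terms of order $s^2$ in $T_{j,s}$ and in the flow of $R$. This gives $R_1(\varepsilon_j)J=0$, and by \eqref{RR} $R_m(w)J=0$ for $w=\varepsilon_j$ and all $m$. If $\iota(k)=\iota(j)$ with $k\ne j$, then the functions $g$ for $j$ and $k$ coincide. So $R_0(w)J=0$ for $w=\varepsilon_j-\varepsilon_k$. Here $\alpha(w)=0$, and again $R_m(w)J=0$ for all $m$. Since $g\Gamma^m=(x-x_0)^m+\cdots$, in both cases every $n$-integral is unchanged when an arbitrary series times $w$ is added to $u$. A complete set cannot exist.

Now let $\iota$ be bijective and all $\beta_j=1$. The Toda system $y^j_{xz}=\exp\sum_ka_{jk}y^k$ has a complete set of integrals depending on $u=y_x$ and its $x$-derivatives \cite{ShYa,LSSh}. On such functions $D_z$ is the sum of the $N$ fields $R$ multiplied by the exponentials, which are linearly independent. So each integral is annihilated by every $R$, and is therefore an $n$-integral of \eqref{nf}. This last step is Smirnov's theorem on the preservation of integrals \cite{Smirnov}.
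\end{proof}

\section{Discussion of chains and specific examples}

A \emph{reduction} of \eqref{chain} with $N$ fields consists of the equations of the chain for $2\le j\le N-1$ and two boundary equations with right-hand sides $f^1(u^2_n,u^1_n,u^1_{n+1})$ and $f^N(u^N_n,u^N_{n+1},u^{N-1}_{n+1})$. The \emph{zero reduction}, used in \cite{HKh}, is obtained by setting $u^0=u^{N+1}=0$.

\begin{theorem}\label{chains}
For a chain \eqref{chain} satisfying \emph{(A)} the following are equivalent.
\begin{itemize}
\item[1)] Some reduction with $N\ge5$ fields, with any boundary equations satisfying \emph{(A)}, has $\dim L_x<\infty$.
\item[2)] Some zero reduction with $N\ge4$ fields has $\dim L_x<\infty$.
\item[3)] A substitution $u^j\mapsto\lambda u^j+\mu j^2$ brings the chain to \eqref{toda}.
\item[4)] All zero reductions are Darboux integrable.
\end{itemize}
\end{theorem}
\begin{proof}
Assume 1) or 2). Each $v_k$ enters one of the equations with $2\le j\le N-1$, so (B) holds and Theorem~\ref{main} applies. The rows of $(a_{jk})$ have different supports, so $\iota$ is injective. The factor $\lambda_j$ is fixed by the coefficient of $\tau v_j$ in $F^j$. It is thus the same for $2\le j\le N-1$, and for all $j$ in a zero reduction. In either case the Cartan matrix has the principal submatrix
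\[
\begin{pmatrix}2&-M&0\\-\bar M&2&-M\\0&-\bar M&2\end{pmatrix}
\]
with positive integers $M,\bar M$. Its determinant $8-4M\bar M$ is positive, so $M=\bar M=1$. Since also $\beta_j=1$,
\begin{equation}\label{ffinal}
f=\tau^j_n\big(\lambda(u^j_n+u^j_{n+1}-u^{j+1}_n-u^{j-1}_{n+1})+\gamma\big),\qquad\lambda\neq0,
\end{equation}
which is equivalent to 3). The zero reductions of \eqref{ffinal} reduce to \eqref{nf} with $C$ of type $A_N$, so 4) follows from Theorem~\ref{darboux}. Clearly 4) implies 1) and 2).
\end{proof}

In particular, the three families of \cite{HKh} contain no chains that are integrable in the sense of that paper other than \eqref{ffinal}.

Now let $j\in\mathbb Z^D$, ordered lexicographically. Consider a translation-invariant chain of the form \eqref{sys} satisfying (A), and let $\Sigma$ be the finite set of shifts $s$ such that $v_{j+s}$ enters $F^j$. We call the chain \emph{non-triangular} if some nonempty sum of nonzero elements of $\Sigma$, with repetitions allowed, is zero. A reduction to a cube keeps the equations with $j+\Sigma$ inside the cube, and replaces the others by arbitrary equations \eqref{sys} satisfying (A).

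\begin{theorem}
If a non-triangular chain has reductions to arbitrarily large cubes with $\dim L_x<\infty$, then $\Sigma=\{0,s,-s\}$ for some $s>0$, and $f$ is given by \eqref{ffinal} with $j\pm1$ replaced by $j\pm s$. Thus the chain splits into independent copies of \eqref{toda}.
\end{theorem}
\begin{proof}
Every vertex far from the boundary lies on a cycle and survives the deletions described at the beginning of \S2. Apply Theorem~\ref{main} to the remaining system. For these vertices the factors $\lambda_j$ coincide, and the rows have different supports $j+\Sigma$. So on a large inner cube $(a_{jk})$ is a translation-invariant Cartan matrix of finite type. In particular $0\in\Sigma=-\Sigma$. Two nonzero shifts $s'\ne\pm s$ would give the cycle $j,\ j+s,\ j+s+s',\ j+s'$ in a Dynkin diagram, which is impossible. Hence $\Sigma=\{0,s,-s\}$, and the determinant argument above finishes the proof.
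\end{proof}

\textbf{Example 1.} The bounds in Theorem~\ref{chains} are sharp. Take the chain
\begin{equation}\label{MM}
\tau^j_{n,x}=\tau^j_n(u^j_n+u^j_{n+1}-Mu^{j+1}_n-\bar Mu^{j-1}_{n+1})
\end{equation}
with $M\bar M=2$, and close it at $N=4$ by
\[
\tau^1_{n,x}=\tau^1_n\big(\bar M(u^1_n+u^1_{n+1})-u^2_n\big),\qquad
\tau^4_{n,x}=\tau^4_n\big(M(u^4_n+u^4_{n+1})-u^3_{n+1}\big).
\]
In the fields $\bar Mu^1,u^2,u^3,Mu^4$ this is the Darboux integrable system \eqref{nf} of type $F_4$. So four fields do not suffice in 1). For $f=\tau^j_nu^{j+1}_nu^{j-1}_{n+1}$, the zero reduction with three fields has a four-dimensional abelian algebra $\g$. So three fields do not suffice in 2).

\textbf{Example 2.} The chains \eqref{MM} with $M=\bar M=\pm2$ are discussed in \cite[\S4]{HKh}. It is stated there, on the basis of a private communication, that their reductions with two and three fields have finite-dimensional $L_x$. By Theorem~\ref{main} this holds only for the two-field zero reduction with $M=\bar M=-2$. That system is \eqref{nf} with $C=(2)$ and $\iota(1)=\iota(2)$. It has $\dim L_x=4$, but by Theorem~\ref{darboux} it is not Darboux integrable. For $M=\bar M=2$ the two-field matrix is already of affine type.

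\textbf{Example 3.} The vanishing condition in (A) cannot be dropped from Theorem~\ref{main}. Put $U_n=u^1_n+u^2_n$, $V_n=u^1_{n+1}+u^2_n$, and consider for $\mu\ne0$ the system
\[
\tau^1_{n,x}=\tau^1_n(2U_n+\tau^1_n)+\mu,\qquad \tau^2_{n,x}=\tau^2_n(2V_n+\tau^2_n)-\mu .
\]
The expressions $U_{n,x}-U_n^2$ and $V_{n,x}-V_n^2$ do not depend on $n$. Hence the cross-ratios of four consecutive $U_n$ and of four consecutive $V_n$ are $x$-integrals, and $\dim L_x<\infty$. This system does not reduce to \eqref{nf}. Systems whose coefficients do not vanish at zero remain outside the present classification.

\end{document}
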